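# Heteroclinic determination of periodic orbit actions to doubly exponential accuracy in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The action of a periodic orbit that follows a chain of heteroclinic orbits equals a sum of fixed point actions and phase space areas, plus a small correction. For area-preserving maps, Li and Tomsovic expressed this correction through Moser invariant curves and approximated it by wedge products. Here it is determined to all orders for analytic symplectic maps of any dimension, with no restriction on the hyperbolic multipliers. A suitably truncated series, built from heteroclinic data alone, has an error that is doubly exponentially small in the shortest passage time and grows at most linearly with the length of the chain. At a nonresonant fixed point with positive multipliers, the series for one typical homoclinic orbit determines the Birkhoff normal form. In dimension four and higher that series generically diverges, and for almost every set of such multipliers the constant in the remainder estimate is optimal.

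## I. Introduction

Periodic and homoclinic orbits enter semiclassical sums through phases equal to their classical actions divided by $\hbar$ [1,2]. The actions are therefore needed with a small absolute error, even for orbits too unstable to be followed directly. One way to obtain them is to use the infinite families of satellite periodic orbits that accumulate on homoclinic and heteroclinic orbits [3,4].

For analytic area-preserving maps, Li and Tomsovic [5] wrote the action of a satellite as a sum of fixed point actions, relative heteroclinic actions, and small areas bounded in part by Moser invariant curves. Replacing each small area by a wedge product removes all reference to the satellite and leaves an exponentially small error. The construction rests on Moser's theorem that the normal form converges at a hyperbolic fixed point in the plane [6].

Li and Tomsovic later gave exact area relations that do not use Moser curves [7] and extended them to many degrees of freedom [8]. The resulting approximations again have exponentially small errors. In planar dispersing billiards, De Simoi, Kaloshin and Leguil [9] and Osterman [10] expanded the lengths of satellites with one or two excursions to all orders, and recovered the normal form from them. Both works use Moser's theorem. Gogolev [11] obtained second-order formulas for three-dimensional flows of finite smoothness. In higher dimensions, leading-order formulas are known for Sieber-Richter pairs [12] and for certain suspension flows [13].

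The present work determines the correction to all orders in any dimension. For a chain of $J$ heteroclinic orbits with shortest passage time $n$, the error is reduced from exponential size to
$$
CJ\exp\left(-e^{n/\kappa}\right),
$$
where $\kappa$ is given explicitly by the stability exponents. Resonances and arbitrarily small divisors are allowed. The series cannot in general be summed completely, since we also show that it generically diverges once there are two or more degrees of freedom.

The derivation uses Shilnikov's boundary value formulation of a passage near a saddle [14], and tree expansions like those of KAM theory [15]. The main step is to order the vertices of each tree in time and to show that only a limited number of them can produce small denominators.

Section II sets the notation and states the main estimate. Section III derives an exact convergent expression for the action, and Sec. IV bounds the error of its truncation. Section V treats nonresonant fixed points, where the first term is the wedge product, and proves divergence. Two auxiliary results are proved in Appendices A and B.

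## II. Satellite orbits and relative actions

### A. Heteroclinic chains

Let $M$ be a real-analytic symplectic map on an open subset of the $2d$-dimensional phase space $(q,p)$, and let $F$ satisfy $M^*(p\cdot dq)-p\cdot dq=dF$. For a twist map, $F$ is the generating function regarded as a function of the initial point. The action $\mathcal F$ of a periodic orbit is the sum of $F$ over one period.

Fix a finite collection of transverse heteroclinic orbits between hyperbolic fixed points. Homoclinic orbits are included. If $\{h_j\}$ runs from $x^-$ to $x^+$, its relative action is an integral along the unstable and stable manifolds [5,16]:
$$
\begin{aligned}
\mathcal A_h&=\sum_{j<0}[F(h_j)-F(x^-)]+\sum_{j\ge0}[F(h_j)-F(x^+)]\\
&=\int_{U[x^-,h_0]}p\cdot dq+\int_{S[h_0,x^+]}p\cdot dq .
\end{aligned}\tag{1}
$$

A *chain* is a cyclic sequence $h^{(1)},\dots,h^{(J)}$ from the collection, with repetitions allowed, in which $h^{(i)}$ runs from $x^{(i-1)}$ to $x^{(i)}$. Choose passage times $n_1,\dots,n_J$ and put $n=\min_i n_i$.

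For $n$ above a threshold independent of the chain, the shadowing lemma [17] gives a unique *satellite* periodic orbit $\{y\}$. Starting near $h_0^{(i)}$, it follows $h^{(i)}$ toward $x^{(i)}$, leaves along $h^{(i+1)}$, and arrives near $h_0^{(i+1)}$ after $n_i$ steps. Define the correction $\Delta$ by
$$
\mathcal F_{\{y\}}=\sum_{i=1}^J\left[n_iF(x^{(i)})+\mathcal A_{h^{(i)}}\right]+\Delta(n_1,\dots,n_J).\tag{2}
$$
Shadowing is exponentially close, so $\Delta\to0$ as $n\to\infty$.

### B. Expansion of the action

Each fixed point has $d$ contracting multipliers $w_c$, possibly complex or repeated, and stability exponents $\mu_c=-\log|w_c|$. Taking all the fixed points together, let

- $\mu_{\min}$ be the smallest exponent;
- $\Gamma$ be the set of nonnegative integer combinations of the exponents;
- $r$ be the dimension of their span over the rationals.

The series of interest has the form
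$$
\sum_{W}c_W(n_1,\dots,n_J)\prod_{i=1}^JW_i^{n_i}.\tag{3}
$$
Here $W_i$ is a possibly empty product of contracting multipliers of $x^{(i)}$, and $c_W$ is a polynomial. The *order* of a term is $-\sum_i\log|W_i|\in\Gamma$. Let $\Delta_E$ be the finite sum of the terms of order less than $E$.

Call the situation *regular* if, at each fixed point, the stability matrix is diagonalizable over $\mathbb C$ and no eigenvalue is a product of two eigenvalues. This is the generic case. With $\nu$ the size of the largest Jordan block, put
$$
b_0=\begin{cases}1/\mu_{\min}&\text{in the regular case},\\ (4\nu-2)/\mu_{\min}&\text{otherwise}.\end{cases}\tag{4}
$$

**Theorem 1.** *Each chain has a unique series (3) with the following property. For every $b>b_0$ there are constants $C$ and $n_0$, independent of the chain and of $J$, such that*
$$
|\Delta-\Delta_E|\le CJ\,(E/g)^{bE+2}\,e^{-En}\tag{5}
$$
*whenever $n\ge n_0$, $E\ge2$, and $g=\min\{1,\operatorname{dist}(E,\Gamma)\}>0$. For every $\kappa>rb_0$ there are cutoffs $E(n)$ and constants $C,n_0$, also independent of the chain, such that*
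$$
|\Delta-\Delta_{E(n)}|\le CJ\exp\left(-e^{n/\kappa}\right),\qquad n\ge n_0.\tag{6}
$$

The coefficients $c_W$ are constructed below from $M$ and $F$ near the heteroclinic orbits. The satellite itself is not needed.

## III. Exact satellite orbit actions

### A. Passages and junctions

Let $\delta>0$ be a small number, to be fixed in Sec. IV C. Near each fixed point choose holomorphic coordinates $z=(P,Q)$, not necessarily canonical, in which
$$
P_{j+1}=w\,[P_j+f^P(z_j)],\qquad Q_{j+1}=w^{-1}[Q_j-f^Q(z_j)].\tag{7}
$$
Here $w$ is the diagonal matrix of contracting multipliers. The following can be arranged.

1. The local stable and unstable manifolds are $Q=0$ and $P=0$.
2. The linear part of $f$ consists only of the off-diagonal entries of the Jordan blocks.
3. In the regular case $f=O(|z|^3)$. The quadratic terms are nonresonant and can be removed first. Straightening the manifolds then changes only cubic and higher terms.
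4. On $|z|\le5$, in the maximum norm, $F$ is holomorphic and $|f|\le\delta$. This follows by rescaling the Jordan basis and then dilating $z$.

An orbit segment of $m$ steps in these coordinates satisfies
$$
\begin{aligned}
P_j&=w^jP_0+\sum_{l=0}^{j-1}w^{j-l}f^P(z_l),\\
Q_j&=w^{m-j}Q_m+\sum_{l=j}^{m-1}w^{l-j}f^Q(z_l).
\end{aligned}\tag{8}
$$

Divide the satellite into *junctions*, which follow $h^{(i)}_{-\ell},\dots,h^{(i)}_{\ell}$, and *passages* of $m_i=n_i-2\ell$ steps near $x^{(i)}$. Appendix A shows that, for a sufficiently large fixed $\ell$, each junction imposes a relation
$$
\left(P_0^{(i)},\,Q^{(i-1)}_{m_{i-1}}\right)=B^{(i)}\left(Q_0^{(i)},\,P^{(i-1)}_{m_{i-1}}\right).\tag{9}
$$
The map $B^{(i)}$ is holomorphic and bounded by $\delta$ on the polydisc of radius 2. The action of the junction, less $\ell F(x^{(i-1)})+\ell F(x^{(i)})$, is a bounded holomorphic function $\Phi^{(i)}$ of the same arguments. Both $B^{(i)}$ and $\Phi^{(i)}$ depend only on which heteroclinic orbit is used.

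With $F^{(i)}=F-F(x^{(i)})$, Eq. (2) becomes
$$
\Delta+\sum_i\mathcal A_{h^{(i)}}=\sum_i\Big[\Phi^{(i)}+\sum_{j=0}^{m_i-1}F^{(i)}\big(z_j^{(i)}\big)\Big].\tag{10}
$$

### B. Tree expansion

Insert Eq. (9) for the end values $P_0$ and $Q_m$ in Eq. (8). For small $\delta$, the right-hand side is a contraction of the set where all $|z_j^{(i)}|\le1$, uniformly in $J$ and the $m_i$. For large $n$ the satellite lies in this set, so it is the fixed point. Iterating from zero and substituting in Eq. (10) gives a sum over ordered rooted trees $T$, with the following rules.

1. The root carries a Taylor monomial of some $\Phi^{(i)}$ or $F^{(i)}$. Every other vertex carries a monomial of a component of $B$ or $f$. A vertex has one child for each factor of its monomial, and that child supplies the corresponding coordinate.
2. Vertices of type $F$ or $f$ are *bulk* vertices. In passage $i$ they carry a time in $\{0,\dots,m_i-1\}$. Each has at least one child, since $F^{(i)}$ and $f$ vanish at the origin.
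3. Every line lies in one passage and carries the multiplier $w_c$ of its coordinate. An end attached to a $\Phi$ or $B$ vertex has time $0$ or $m_i$, as prescribed by Eq. (9).
4. A line between times $j$ and $l$ contributes $w_c^{|j-l|}$. The times obey the order constraints of Eq. (8).

Let $a_T$ be the product of the Taylor coefficients. Let $\phi_T(m_1,\dots,m_J)$ be the product of the line factors, summed over the allowed times. Then
$$
\Delta+\sum_i\mathcal A_{h^{(i)}}=\sum_Ta_T\,\phi_T(m_1,\dots,m_J).\tag{11}
$$

To check convergence, let $|T|$ be the number of vertices and fix $\Lambda\ge1$. By Cauchy's estimates, the absolute Taylor coefficients of a component of $f$ or $B$ sum to at most $C_d\delta$. Suppose that $2C_d\Lambda\delta\le1$. Induction on the height shows that the subtrees supplying any given coordinate have total weight $\sum|a_T|\Lambda^{|T|}\le1$. Adding the root gives
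$$
\sum_T|a_T|\,\Lambda^{|T|}\le CJ.\tag{12}
$$

For each bulk vertex keep only the line to its first child, and sum over the times from the root downward. This gives $|\phi_T|\le(\sum_{j\in\mathbb Z}e^{-\mu_{\min}|j|})^{|T|}$. Thus Eq. (11) converges absolutely for small $\delta$, and it is an exact formula for the action.

## IV. Truncated approximation

### A. Time ordering

Put $m=\min_i m_i$. Hold the differences $m_i-m$ fixed, and regard $\phi_T$ as a function of $m=0,1,2,\dots$.

Draw all passages on one time axis. Call a bulk vertex *late* if its time is at least $m$, and sort the other bulk vertices into blocks of equal time. An *ordering* consists of the sequence of blocks, together with the amounts by which the late times exceed $m$.

If there are $\beta$ blocks, they cut $[0,m]$ into *gaps* $a=0,\dots,\beta$, of lengths $\tau_0\ge0$ and $\tau_1,\dots,\tau_\beta\ge1$. A line end attached to a junction at time 0 is placed to the left of gap 0. The ordering determines whether the constraints hold and which lines cross each gap.

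Let $\lambda_a$ be the product of the multipliers of the lines crossing gap $a$, and put $E_a=-\log|\lambda_a|\in\Gamma$. The product of all line factors is $\omega\prod_a\lambda_a^{\tau_a}$, where $\omega$ accounts for the parts of lines beyond time $m$. Summing over the gap lengths gives the rational function
$$
\hat\phi_T(\zeta)=\sum_{m\ge0}\phi_T\,\zeta^m=\sum_{\rm orderings}\frac{\omega}{1-\zeta\lambda_0}\prod_{a=1}^{\beta}\frac{\zeta\lambda_a}{1-\zeta\lambda_a}.\tag{13}
$$

Sorting each passage separately shows in the same way that $\phi_T$ is a finite sum of terms of the form (3). The degree in $m_i$ of a coefficient is less than the largest number of gaps of passage $i$ that have the product $W_i$.

Let $\phi_{T,E}$ consist of the terms of order less than $E$. They correspond to the poles of Eq. (13) inside $|\zeta|=e^E$, so
$$
\phi_T-\phi_{T,E}=\frac1{2\pi i}\oint_{|\zeta|=e^E}\hat\phi_T(\zeta)\,\zeta^{-m-1}d\zeta.\tag{14}
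$$

### B. Vertices between two gaps

A large tree can have many gaps, and each could contribute a small denominator to Eq. (13). The absence of loops limits how many actually do.

**Lemma.** *If two gaps are each crossed by at most $L$ lines, then at most $\mu_{\min}b_0L+1$ vertices lie between them.*

Consider first the regular case, with $v\ge1$ vertices between the gaps. They span a forest, so at most $v-1$ lines join two of them. Every other line ending on one of them crosses one of the two gaps. Each of these vertices, except possibly the root, has a parent and at least three children. Counting line ends gives
$$
4(v-1)+1\le2(v-1)+2L,
$$
and hence $v\le L+1$.

In general there are also vertices carrying linear monomials of $f$. By nilpotency, at most $\nu-1$ of them occur consecutively. Erase them, so that lines merge into strings, and let $v$ count the remaining vertices between the gaps. Apart from the root, these have at least three line ends. At most $2L$ strings cross one of the two gaps. The same count gives $3(v-1)+1\le2(v-1)+2L$ if $v\ge1$, so $v\le2L$.

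An erased vertex between the gaps lies on a crossing string or on a string joining two of the $v$ vertices. There are at most $4L$ such strings. The total number of vertices is therefore at most $2L+4(\nu-1)L=(4\nu-2)L$, which proves the lemma.

The argument also applies to a single passage sorted by itself. Consequently, the polynomial degrees in $\phi_{T,E}$ have a bound that depends on $E$ but not on $T$.

### C. Error estimate

Choose $\eta>0$ with $(1+\eta)b_0<b$, and put $\theta=\eta/(1+\eta)$. Call a gap *low* if $E_a<(1+\eta)E$, and *high* otherwise. The bound on $\hat\phi_T$ for $|\zeta|=e^E$ takes four steps.

1. **Single gaps.** Since $|E-E_a|\ge g$, the factor of any gap in Eq. (13) is at most $1/(1-e^{-g})\le2/g$ in modulus. For a high gap, $E_a-E\ge\theta E_a$. Its factor is then also bounded by $\sum_{\tau_a}e^{-\theta E_a\tau_a}$, summed over the allowed lengths.

2. **The core.** If there are low gaps, call the stretch from the first to the last of them, inclusive, the *core*. A low gap is crossed by at most $(1+\eta)E/\mu_{\min}$ lines. By the lemma, the core contains at most
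$$
v_*=(1+\eta)b_0E+1
$$
vertices, and so at most $v_*+1$ gaps. A given set of core vertices can be arranged into blocks in at most $v_*^{v_*}$ ways. The core factors, summed over these arrangements, contribute at most $(2v_*/g)^{v_*+1}$.

3. **The other gaps.** Treat orderings with and without a core separately. Label each bulk vertex as before the core, in it, after it, or late. Without a core, label all vertices that are not late as before it. There are at most $4^{|T|}$ labelings.

   For a given labeling, the factors outside the core do not depend on the arrangement inside it. All these gaps are high, so bound their factors by the geometric series of step 1. Collapse the core to a single time. Each term of the resulting sum is then specified by the collapsed total length $\bar m$ and the collapsed times of the bulk vertices.

4. **Summation.** Put $\alpha=\theta\mu_{\min}/2$. A high gap is crossed by at least one line, and $E_a$ is at least $\mu_{\min}$ times the number of crossing lines. A term from step 3, including $\omega$, is thus at most
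$$
e^{-\alpha\bar m}\prod_{\rm lines}e^{-\alpha\,(\text{collapsed length})}.
$$
Keep only the line from each bulk vertex to its first child, and sum the times over $\mathbb Z$ from the root downward. Each vertex gives at most $\coth(\alpha/2)$. The sum over $\bar m$ gives $1/(1-e^{-\alpha})$.

Together these steps yield
$$
|\hat\phi_T(\zeta)|\le\Lambda^{|T|}\,(2v_*/g)^{v_*+1},\qquad|\zeta|=e^E,\tag{15}
$$
where $\Lambda$ depends only on $\alpha$. Now fix $\delta$ so that Sec. III applies with this $\Lambda$, and then fix $\ell$. Equations (12), (14) and (15) give
$$
\sum_T|a_T|\,|\phi_T-\phi_{T,E}|\le CJ\,(2v_*/g)^{v_*+1}e^{-E(n-2\ell)}.
$$
Because $(1+\eta)b_0<b$, this is bounded by the right-hand side of Eq. (5), after enlarging $C$.

It remains to identify the truncated sum. The series $\sum_Ta_T\phi_{T,E}$ converges for all large passage times. By Sec. IV B its terms lie in one finite-dimensional space of functions of the form (3), so its sum lies there too. The part of order zero is a polynomial, and it equals $\sum_i\mathcal A_{h^{(i)}}$ because $\Delta\to0$. The rest is $\Delta_E$.

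A nonzero finite sum of terms of order less than $E$ cannot be $O(e^{-En})$ along every ray $n_i=n+{\rm const}_i$. The coefficients are therefore unique, and do not depend on $E$, $b$, $\delta$ or $\ell$. This proves Eq. (5).

### D. Choice of the cutoff

The additive group generated by $\Gamma$ has a basis of $r$ elements. In this basis, points of $\Gamma$ of size $O(E)$ have integer coordinates of size $O(E)$. Once $r-1$ coordinates are chosen, only boundedly many values of the last give a point in a prescribed interval of length 3. Such an interval therefore contains $O(E^{r-1})$ points of $\Gamma$. It follows that every unit interval at large $E$ contains a cutoff with $g\ge cE^{1-r}$. No Diophantine condition is involved.

Given $\kappa>rb_0$, choose $b>b_0$ and $\kappa'$ with $rb<\kappa'<\kappa$. Take such a cutoff $E(n)$ in $[e^{n/\kappa},e^{n/\kappa}+1]$. For large $n$, Eq. (5) gives
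$$
|\Delta-\Delta_E|\le CJ\,e^{E(\kappa'\log E-n)}\le CJe^{-E}.
$$
This is Eq. (6), and the proof of Theorem 1 is complete.

## V. Nonresonant fixed points

### A. Relation to the wedge product

Consider one fixed point with multipliers $e^{\pm\mu_c}$, where $0<\mu_1<\dots<\mu_d$ are rationally independent. This is a regular case with $r=d$ and $b_0=1/\mu_1$. Take one homoclinic orbit, set $J=1$, and write $N$ for the period.

The Birkhoff normal form of $M$ is
$$
Q_c\mapsto e^{\mu_c+\partial_cK(I)}Q_c,\qquad P_c\mapsto e^{-\mu_c-\partial_cK(I)}P_c,\qquad I_c=Q_cP_c,\tag{16}
$$
where $K$ is a formal series beginning with quadratic terms. By the symplectic Sternberg theorem [18], two $C^\infty$ symplectic germs with the same Taylor series at a hyperbolic fixed point are $C^\infty$ symplectically conjugate. Together with Borel's lemma, this gives smooth canonical coordinates in which Eq. (16) holds exactly, with a smooth $K$ having the given Taylor series.

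Transport these coordinates along the stable and unstable manifolds by the dynamics, as in [3,9,10]. This produces an incoming and an outgoing chart around $h_0$, in which $h_0$ has the coordinates $(Q,P)=(0,s)$ and $(u,0)$. By transversality, the change of charts has a generating function $G$ with $G(0)=0$. The outgoing point $(u',P)$ equals the incoming point $(Q,s')$ when
$$
s'=\partial_QG(Q,P),\qquad u'=\partial_PG(Q,P).
$$

One step of Eq. (16) changes $P\cdot dQ$ by $dR$, where $R=I\cdot\nabla K-K$. The change of charts changes it by $d(G-P\cdot u')$. The exact differences between $p\cdot dq$ and $P\cdot dQ$ telescope around the satellite, and the remaining constant is fixed by $\Delta\to0$. Hence
$$
\Delta=NR(I)+G(Q,P)-P\cdot u'.\tag{17}
$$
The satellite satisfies $Q_c=Y_cu'_c$ and $P_c=Y_cs'_c$, with $Y_c=e^{-N[\mu_c+\partial_cK(I)]}$.

For arbitrary small $Y$, solve these last two equations for $(Q,P)$ and define $Z(Y)=G-P\cdot u'$. Then
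$$
dZ=s'\cdot dQ-P\cdot du'=\sum_cs'_cu'_c\,dY_c,
$$
so that $I_c=Y_c\,\partial_cZ$. It follows that $\Delta(N)=D(e^{-\mu N},N)$, where $D(X,t)$ is defined by
$$
D=Z(Y)+tR(I),\qquad Y_c=X_ce^{-t\,\partial_cK(I)},\qquad I_c=Y_c\,\partial_cZ(Y).\tag{18}
$$
Differentiating, and using $dR=I\cdot d\nabla K$, gives
$$
X_c\frac{\partial D}{\partial X_c}=I_c,\qquad\frac{\partial D}{\partial t}=-K(I).\tag{19}
$$

Put $X=\epsilon\xi$ and $t=\sigma/\epsilon$. By the implicit function theorem, $D/\epsilon$ is smooth in $(\epsilon,\sigma,\xi)$ near $\epsilon=\sigma=0$, for $|\xi|\le1$. Taylor's theorem with $\epsilon=e^{-\mu_1N}$ gives an asymptotic expansion of $\Delta$. By uniqueness it is the series of Theorem 1:
$$
\Delta(N)\sim\hat D(e^{-\mu N},N),\qquad\hat D(X,t)=\sum_{k\ne0}c_k(t)X^k,\qquad\deg c_k<|k|.\tag{20}
$$

With $X_c=e^{-\mu_cN}$ and $\chi=(X_cu_c,X_cs_c)_{c=1}^d$, the first terms are
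$$
\Delta=\sum_cs_cu_cX_c+\tfrac12\,\chi\cdot G''(0)\chi-NK_2(s_1u_1X_1,\dots,s_du_dX_d)+O(N^2e^{-3\mu_1N}),\tag{21}
$$
where $K_2$ is the quadratic part of $K$.

For $d=1$, the first term is the wedge product of [5] evaluated in normal form coordinates. In that case Moser's theorem makes $K$ and $G$ analytic, and Eq. (20) converges for large $N$.

### B. Normal form from satellite actions

Assume from now on that $s_cu_c\ne0$ for every $c$. This says that the homoclinic orbit avoids the coordinate hyperplanes of the linearizing coordinates on the stable and unstable manifolds.

For each $t$, the relations $I_c=X_c\,\partial\hat D/\partial X_c$ then have a formal inverse $X^t(I)$. By Eq. (18),
$$
X^t_c(I)=Y_c(I)\,e^{t\,\partial_cK(I)},
$$
and $Y(I)$ does not depend on $t$. Comparing two values of $t$ gives the following extension of the planar results of [9,10].

**Theorem 2.** *The satellite actions of the homoclinic orbit determine the exponents and the Birkhoff normal form. For $t\ne t'$,*
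$$
\partial_cK(I)=\frac1{t-t'}\log\frac{X_c^t(I)}{X_c^{t'}(I)}.\tag{22}
$$

Indeed, the actions determine $F(x)$, $\mathcal A_h$ and the series (20). The $\mu_c$ are those orders occurring in the series that are not sums of smaller occurring orders.

Equation (22) also transfers bounds on coefficients. Write $\gamma=k\cdot\mu$. For $\kappa\ge0$, let $\mathcal G_\kappa$ be the class of series $\sum a_kX^k$ for which
$$
\|a\|_\rho=\sum_k|a_k|\,\rho^{|k|}\gamma^{-\kappa\gamma}
$$
is finite for some $\rho>0$, with $0^0=1$. These norms are submultiplicative, since $(x+y)^{x+y}\ge x^xy^y$. The class is preserved by differentiation, by integration, and by taking the logarithm of a series with constant term 1.

Suppose that $\hat D(\cdot,t)\in\mathcal G_\kappa$. Then $I_c=s_cu_cX_ce^{\psi_c(X)}$, with $\psi\in\mathcal G_\kappa$ and $\psi(0)=0$. The inverse has the form $X_c=I_ce^{\varphi_c(I)}/(s_cu_c)$, where
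$$
\varphi=-\psi\big(Ie^{\varphi}/su\big)
$$
with componentwise products.

If every $\|\varphi_c\|_\rho\le1$, the right-hand side has norm at most $\|\psi\|_{\rho'}$, where $\rho'=e\rho/\min_c|s_cu_c|$. This is at most 1 for small $\rho$. Iteration from zero converges coefficient by coefficient and preserves the bound, so $\varphi\in\mathcal G_\kappa$. By Eq. (22),
$$
\hat D(\cdot,t)\in\mathcal G_\kappa\ \text{ for two values of }t\quad\Longrightarrow\quad K\in\mathcal G_\kappa.\tag{23}
$$

### C. Divergence and optimality

Let $M_0$ have its fixed point at the origin, with linear part $(q,p)\mapsto(e^{\mu}q,e^{-\mu}p)$. Fix any $\varrho>0$. Let $\mathcal B_\varrho$ be the Banach space of real power series $V$ in $2d$ variables, with no terms below degree three and with norm $\sum_\alpha|V_\alpha|\varrho^{|\alpha|}$.

Put $M_V=M_0\circ T_V$, where $T_V$ is the canonical map generated by $q\cdot p'+V(q,p')$. These perturbations keep the multipliers fixed. For large $\varrho$ and small $V$, the map $T_V$ is defined on any prescribed bounded region.

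**Theorem 3.** *Let $d\ge2$. For $V$ in a residual subset of $\mathcal B_\varrho$, every transverse homoclinic orbit of the origin under $M_V$ with all $s_cu_c\ne0$ has the following property. For every $N$, with at most one exception,*
$$
\limsup_{|k|\to\infty}\frac{\log|c_k(N)|}{\gamma\log\gamma}\ge\frac d{\mu_1},\qquad\gamma=k\cdot\mu,\tag{24}
$$
*and the series (20) diverges. For almost every $\mu$, equality holds in Eq. (24), and Eq. (5) fails for every $b<b_0$.*

Appendix B shows that, for residual $V$, the normal form $K$ lies in no $\mathcal G_\kappa$ with $\kappa<d/\mu_1$. The classes are nested, so Eq. (23) gives Eq. (24). In particular, the terms $c_k(N)e^{-\gamma N}$ are unbounded.

For almost every $\mu$ and every $\epsilon>0$, the distance from $\gamma$ to the rest of $\Gamma$ is at least $2g$, where $g=c\gamma^{1-d-\epsilon}$. Subtracting Eq. (5) at the two cutoffs $E=\gamma\pm g$ isolates a single term:
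$$
|c_k(N)|\le C^{\gamma}\,\gamma^{(d+\epsilon)b\gamma}\,e^{gN},\qquad N\ge n_0.
$$
If Eq. (5) held for some $b<1/\mu_1$, this would contradict Eq. (24).

For $b>1/\mu_1$, use the bound at the $|k|$ consecutive integers starting from $n_0$. Since $\deg c_k<|k|$, Lagrange interpolation extends it to any fixed $N$ at the cost of a factor $C^{|k|}$. Letting $b\downarrow1/\mu_1$ and $\epsilon\downarrow0$ gives equality in Eq. (24).

### D. Coupled Hénon map example

Take $d\ge2$ uncoupled Hénon maps
$$
p_c'=q_c,\qquad q_c'=a_c-q_c^2-p_c,\qquad a_c\ge10.
$$
Each has a hyperbolic horseshoe [19]. The fixed point $q_c=p_c=-1-\sqrt{1+a_c}$ has $\cosh\mu_c=1+\sqrt{1+a_c}$, and the exponents are rationally independent for almost all parameters. A product of planar homoclinic orbits is transverse and has all $s_cu_c\ne0$. Its series is a sum of planar series, and converges for large $N$.

Now add a small coupling $V$, in linear canonical coordinates that diagonalize the fixed point. The homoclinic orbit persists. The linearizing coordinates on its invariant manifolds vary continuously, so the products $s_cu_c$ remain nonzero. For a generic coupling, Theorem 3 shows that the series diverges. For every small coupling and every $\epsilon>0$, Theorem 1 still gives the period-$N$ action with error at most
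$$
C\exp\left(-e^{(\mu_1/d-\epsilon)N}\right).
$$

## VI. Conclusion

Satellite actions can be obtained from heteroclinic data in any dimension, without Moser invariant curves. Equation (11) is exact and convergent. Collecting its terms by order gives a series that begins with the wedge product at a nonresonant fixed point, and whose truncation is accurate to a doubly exponential error.

In the plane, Moser's theorem makes the homoclinic series converge. With more degrees of freedom it generically diverges, and Theorem 3 gives the exact growth rate of its coefficients for almost all positive multipliers.

The estimates require every passage time to exceed a threshold, and neither that threshold nor the prefactor $C$ has been made explicit. Optimality has been shown for the remainder bound (5) with positive nonresonant multipliers. The best constant for resonant or complex spectra remains open.

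## Appendix A: Junction maps

Let $\delta$ be small. For any $m$ and any $|s|,|u|\le3$, the contraction principle gives a unique solution of Eq. (8) with $P_0=s$, $Q_m=u$ and $|z_j|\le4$. It depends holomorphically on $(s,u)$.

Since $f^P$ vanishes on $P=0$ and $f^Q$ vanishes on $Q=0$, there is a $\vartheta<1$ with
$$
|P_{j+1}|\le\vartheta|P_j|,\qquad|Q_j|\le\vartheta|Q_{j+1}|.
$$
The other end values, $Q_0=\mathsf Q(s,u)$ and $P_m=\mathsf P(s,u)$, are therefore $O(\vartheta^m)$. By Cauchy's estimates, so are their derivatives on $|s|,|u|\le5/2$.

For a heteroclinic orbit from $x^-$ to $x^+$, choose $\ell_0$ so that $h_j$ lies in the appropriate unit polydisc for all $|j|\ge\ell_0$. Near $h_{-\ell_0}$, write $M^{2\ell_0}$ as $(P,u)\mapsto(s,Q)$. Transversality means that $\partial Q/\partial u$ is invertible. Hence this map is locally equivalent to a holomorphic relation $(s,u)=B_0(Q,P)$, valid for small $Q$ and $P$.

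Attach $m=\ell-\ell_0$ local steps at each end. Let $P^-$ be the initial stable coordinate and $Q^+$ the final unstable coordinate, with $|P^-|,|Q^+|\le2$. The matching condition is
$$
(s,u)=B_0\big(\mathsf Q^+(s,Q^+),\,\mathsf P^-(P^-,u)\big),
$$
where the superscripts on $\mathsf Q$ and $\mathsf P$ indicate the fixed point. For large $\ell$ this is a contraction near $B_0(0,0)$, and its solution is holomorphic in $(Q^+,P^-)$.

The map in Eq. (9) is then
$$
B=\big(\mathsf P^+(s,Q^+),\,\mathsf Q^-(P^-,u)\big)=O(\vartheta^{\ell-\ell_0}).
$$
All points of the segment depend holomorphically on $(Q^+,P^-)$ and stay where $F$ is holomorphic and bounded. This gives the stated property of $\Phi$. The collection of heteroclinic orbits is finite, so one $\ell$ serves for all of them.

## Appendix B: Growth of the normal form coefficients

Generic divergence of Birkhoff normal forms at elliptic points is due to Krikorian [20]. The auxiliary estimate needed in Sec. V C combines two known ideas: polynomial dependence on parameters, from Pérez-Marco [21], and a nearby pole in the perturbation series, used by Fayad [22].

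Fix $C$ and $0\le\kappa<d/\mu_1$, and let $K_k$ be the coefficient of $I^k$ in $K$. By Baire's theorem, it suffices to show that the closed set of $V$ satisfying
$$
|K_k(V)|\le C^{|k|}\gamma^{\kappa\gamma}\quad\text{for all }k\tag{B1}
$$
has empty interior. Suppose that it contains a ball around $V_*$.

**Extension of the bound.** The normalization divides only by numbers depending on $\mu$, so $K_k$ is a polynomial in the $V_\alpha$. Give $V_\alpha$ the weight $|\alpha|-2$. Dilating phase space shows that this polynomial has weighted degree at most $2|k|-2$.

Let $V'$ range over a bounded subset of $\mathcal B_{\varrho'}$, for some $0<\varrho'\le\varrho$. The curve
$$
V(t)_\alpha=V_{*\alpha}+t^{|\alpha|-2}(V'-V_*)_\alpha
$$
lies in the ball for real $|t|\le t_0$, with $t_0>0$ independent of $V'$. Along it, $K_k$ is a polynomial in $t$ of degree at most $2|k|$. Chebyshev's inequality bounds its value at $t=1$ by $(2/t_0)^{2|k|}$ times its maximum on $[-t_0,t_0]$. Thus Eq. (B1) holds uniformly for all such $V'$, with a larger $C$.

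**Test maps.** For $v\in\mathbb Z^d$ with $|v|_\infty\ge3$, let $v_\pm$ be its positive and negative parts, and choose $c$ with $|v_c|=|v|_\infty$. With $I_j=q_jp_j$, take the time-one map of
$$
H=H_0(I)+\varepsilon(A_++A_-),\qquad H_0=\mu\cdot I+I_1I_c,\qquad A_\pm=q^{v_\pm}p^{v_\mp},
$$
where $|\varepsilon|\le1$. These maps are uniformly holomorphic on a fixed small polydisc and have the linear part of $M_0$. They therefore equal $M_{V'}$ for $V'$ in one bounded subset of some $\mathcal B_{\varrho'}$. Their normal forms are those of the Hamiltonians $H$.

Put $\Omega=v\cdot\nabla H_0=v\cdot\mu+v_cI_1+v_1I_c$. The generator $\varepsilon(A_+-A_-)/\Omega$ removes the first-order term of $H$. The resonant part of the second-order term, $\frac12\{A_++A_-,(A_+-A_-)/\Omega\}$, is
$$
-\,v\cdot\nabla_I\left(\frac{I^{v_++v_-}}{\Omega}\right).\tag{B2}
$$

Let $e_j$ denote the coordinate vectors, and take $k=v_++v_--e_c+me_1$ with $m\ge1$. Only the derivative $\partial/\partial I_c$ contributes to the coefficient of $I^k$ in Eq. (B2). Expanding $1/\Omega$ shows that this coefficient has modulus at least
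$$
\frac{|v|_\infty^{\,m}}{|v\cdot\mu|^{m+1}}.
$$

**Comparison.** Since $d\ge2$, Dirichlet's theorem gives infinitely many $v$ with $0<|v\cdot\mu|\le C|v|_\infty^{1-d}$. Take $m=L|v|_\infty$ for a fixed integer $L$. The lower bound is then at least $C^{-m}m^{dm}$.

On the other hand, $K_k$ is a polynomial in $\varepsilon$ of degree at most $2|k|$, and it obeys Eq. (B1) on $[-1,1]$. Markov's inequality bounds its $\varepsilon^2$ coefficient by $(2|k|)^4C^{|k|}\gamma^{\kappa\gamma}$. Because $\gamma\le m(\mu_1+d\mu_d/L)$, this is at most
$$
C^m\,m^{\kappa(\mu_1+d\mu_d/L)m}.
$$
Choose $L$ so that $\kappa(\mu_1+d\mu_d/L)<d$. The two bounds are incompatible as $m\to\infty$, so the set defined by Eq. (B1) has empty interior.

## References

[1] M. C. Gutzwiller, J. Math. Phys. **12**, 343 (1971).

[2] S. Tomsovic and E. J. Heller, Phys. Rev. E **47**, 282 (1993).

[3] G. L. da Silva Ritter, A. M. Ozorio de Almeida, and R. Douady, Physica D **29**, 181 (1987).

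[4] A. M. Ozorio de Almeida, Nonlinearity **2**, 519 (1989).

[5] J. Li and S. Tomsovic, Phys. Rev. E **95**, 062224 (2017), arXiv:1703.07045.

[6] J. Moser, Commun. Pure Appl. Math. **9**, 673 (1956).

[7] J. Li and S. Tomsovic, Phys. Rev. E **97**, 022216 (2018), arXiv:1712.05568.

[8] J. Li and S. Tomsovic, arXiv:2009.12224.

[9] J. De Simoi, V. Kaloshin, and M. Leguil, arXiv:1905.00890.

[10] O. V. Osterman, arXiv:2208.12244.

[11] A. Gogolev, arXiv:2610.31823.

[12] M. Turek, D. Spehner, S. Müller, and K. Richter, Phys. Rev. E **71**, 016210 (2005).

[13] A. Gogolev and M. Leguil, arXiv:2601.08593.

[14] L. P. Shilnikov, Math. USSR Sb. **3**, 353 (1967).

[15] G. Gallavotti, Commun. Math. Phys. **164**, 145 (1994); L. H. Eliasson, Math. Phys. Electron. J. **2**, paper 4 (1996).

[16] R. S. MacKay, J. D. Meiss, and I. C. Percival, Physica D **13**, 55 (1984).

[17] A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems* (Cambridge University Press, 1995).

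[18] A. Banyaga, R. de la Llave, and C. E. Wayne, J. Geom. Anal. **6**, 613 (1996).

[19] R. Devaney and Z. Nitecki, Commun. Math. Phys. **67**, 137 (1979).

[20] R. Krikorian, arXiv:1906.01096.

[21] R. Pérez-Marco, Ann. Math. **157**, 557 (2003).

[22] B. Fayad, arXiv:1809.09059.
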